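# Sharp normal approximation for Lipschitz-localized statistics of point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Błaszczyszyn, Yogeshwaran and Yukich proved a qualitative central limit theorem for sums of Lipschitz-localizing scores of marked point processes with mixing correlations. We strengthen it in three ways.

1. One moment of order $p>2$ replaces moments of all orders, provided the variance $\sigma_n^2$ is at least $cn^\nu$ with $\nu>2/p$.
2. The admissible growth $(k!)^a$ of the correlation functions is extended from $a<1$ to $a<2$. This includes permanental processes.
3. We prove Berry–Esseen bounds that allow any polynomial growth of the variance. If correlations decay like $e^{-cs^b}$, $a=0$, and the scores stabilize and have all moments, the rate is $n^{\varepsilon}\sigma_n^{-b/(b+d)}$.

The thresholds $2/p$ and $2$, and the exponent $b/(b+d)$, are optimal.

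## 1. Setting and previous results

Let $\tilde{\mathcal P}=\{(x,U_x)\}$ be a simple marked point process on $\mathbb R^d$ with marks in a Polish space. Its ground process $\mathcal P$ is assumed to have bounded correlation functions $\rho^{(k)}$ of every order. Stationarity is not assumed. We write $\mathbb E_{\mathbf x}$ for Palm expectation, $W_n=[-n^{1/d}/2,n^{1/d}/2]^d$, and $\mathcal P_n,\tilde{\mathcal P}_n$ for the restrictions to $W_n$.

Each $x\in\mathcal P_n$ carries a real score $\xi_x$, which may depend on $n$. The main example is $\xi_x=\xi((x,U_x),\tilde{\mathcal P}_n)$. Fix a measurable $f$ with $|f|\le1$, and put
$$f_n(x)=f(n^{-1/d}x),\qquad H_n=\sum_{x\in\mathcal P_n}f_n(x)\xi_x,\qquad \sigma_n^2=\operatorname{Var}H_n .$$
Let $D(X)$ be the Kolmogorov distance between $(X-\mathbb EX)/\sqrt{\operatorname{Var}X}$ and the standard normal law.

A function is *BL* if it is bounded by 1 and 1-Lipschitz for the $\ell^1$ product metric; $d_{BL}$ is the associated distance between laws. A family $\omega_k(s)$, increasing in $k$ and decreasing in $s$, is *fast* if each $\omega_k$ decays faster than every power. It has *order $b>0$* if
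$$\omega_k(s)\le (Ck)^{Ck}e^{-cs^b}.$$

Following [1], $\tilde{\mathcal P}$ is *$\mathbb B$-mixing* with functions $\omega_k$ if
$$\big|\mathbb E_{\mathbf x,\mathbf y}[u(U_{\mathbf x})v(U_{\mathbf y})]\rho(\mathbf x,\mathbf y)-\mathbb E_{\mathbf x}[u(U_{\mathbf x})]\rho(\mathbf x)\,\mathbb E_{\mathbf y}[v(U_{\mathbf y})]\rho(\mathbf y)\big|\le\omega_k(s)\tag{1}$$
for all measurable $|u|,|v|\le1$ and all tuples $\mathbf x,\mathbf y$ at distance at least $s$ with at most $k$ points in total. The *scores are BL-mixing* if (1) holds for BL functions $u,v$, with $\xi$ in place of $U$, uniformly in $n$.

We use the following hypotheses. All bounds are uniform in $n$ and in the locations. The symbol $\xi^{[r]}_x$ denotes a measurable function of $n$, $x$ and $\tilde{\mathcal P}\cap B_r(x)$, for example $\xi((x,U_x),\tilde{\mathcal P}_n\cap B_r(x))$.

* **(M$_p$)** $\mathbb E_x|\xi_x|^p\le C$.
* **(I$_{a,b}$)** $\rho^{(k)}\le C^k(k!)^a$, and $\tilde{\mathcal P}$ is $\mathbb B$-mixing of order $b$.
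* **(S)** $\mathbb E_x[1\wedge|\xi_x-\xi_x^{[r]}|]\le\varphi(r)$, where $\varphi$ decays faster than every power. Fast stopping-set stabilization and fast $L^q$-stabilization both imply this.
* **(L)** *BL-localization.* For tuples $\mathbf x$ of at most $k$ points, the Palm laws of $(\xi_{x_i})_i$ and $(\xi^{[r]}_{x_i})_i$ are within $\varphi_k(r)$ in $d_{BL}$, and $(\varphi_k)$ is fast.
* **(L′)** *BL cluster-localization.* The bound in (L) holds with all approximating scores computed from $\tilde{\mathcal P}_n\cap\bigcup_iB_r(x_i)$. For some constants $\alpha_k$, it also holds when $\mathbf x$ splits into two groups at distance greater than $r^{\alpha_k}$ and each group uses its own union of balls.

**Previous results.** The main theorem of Błaszczyszyn, Yogeshwaran and Yukich [1, Theorem 5.2] gives $D(H_n)\to0$, without a rate, under these assumptions:

* (L) or (L′);
* moments of all orders, under Palm measures of all orders;
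* $\sigma_n^2\ge cn^\nu$ for some $\nu>0$;
* *summable exponential mixing*, that is, $\omega_k(s)\le Ck^{ak}e^{-cs^b}$ with $a<1$.

The last assumption implies (I$_{a,b}$), by iterating (1) with $u=v=1$. Theorem 3.3 of [1] gives the same conclusion for fast BL-mixing scores with all moments. The authors ask whether $2+\varepsilon$ moments suffice, and prove this for stationary models with volume-order variance [1, Theorem 5.4]. Permanental input, for which $a=1$, is covered in [1, 2] for local $U$-statistics.

Fenzl [3] obtained a rate from mixing of correlations. For stationary models with $a<1$, volume-order variance, exponential stopping-set stabilization, and growth conditions on the score and all its moments, he proves $D(H_n)=O(n^{-1/(2+4\gamma)})$. Here $\gamma\ge1+d/b$ always, and $\gamma\ge1+d/((1-a)b)$ when $(1-a)b\le d$.

Cong, Xia and Yukich [5], extending [4], prove the Wasserstein bound $n^{1-3\nu/2}(\log n)^{3d}$ for $\nu>2/3$. They need at least three moments and exponential mixing between large sets, with a prefactor polynomial in their diameters. Their sufficient conditions combine total-variation mixing of the input with pathwise stabilization. For Poisson input, Trauthwein and Yukich [6] obtain $n^{-1/2}$ under a form of BL-localization that also controls added points. Rates for linear statistics of $\alpha$-determinantal processes appear in [7].

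## 2. Results

Put $\lambda=1/(1-a)$ for $0\le a<1$, and $\lambda=7/(2-a)$ for $1\le a<2$. Our quantitative conclusion is that for every $\varepsilon>0$ and all $n$ with $\sigma_n>0$,
$$D(H_n)\le C_\varepsilon n^\varepsilon\Big[\sigma_n^{-\beta/(\beta+d)}+\big(n/\sigma_n^{p}\big)^{1/(p+1)}\Big].\tag{2}$$

**Theorem 1.** *Assume (M$_p$) for some $p>2$. In (i)–(iii) assume also (I$_{a,b}$) with $0\le a<2$.*

1. *(i) If (S), (L) or (L′) holds and $\sigma_n^2\ge cn^\nu$ with $\nu>2/p$, then $D(H_n)\to0$.*
2. *(ii) If (S) holds, then (2) holds with $\beta=b/\lambda$.*
3. *(iii) If (L) holds with $(\varphi_k)$ of order $h$, then (2) holds with $\beta=\min\{h,\ bh/(\lambda(h+d))\}$.*
4. *(iv) If the scores are fast BL-mixing and $\sigma_n^2\ge cn^\nu$ with $\nu>2/p$, then $D(H_n)\to0$. If they are BL-mixing of order $\beta$, then (2) holds.*

Parts (i) and (iv) contain Theorems 5.2 and 3.3 of [1]. The second term in (2) can be dropped if (M$_p$) holds for all $p$. It can also be dropped if $\sigma_n^2\asymp n$ and $p\ge2+3\beta/d$. For $\sigma_n^2\asymp n$, part (ii) then gives $n^{-1/(2+2\lambda d/b)+\varepsilon}$, which improves the exponent of [3] for all parameter values.

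**Examples.** Consider a determinantal or permanental process with a positive semidefinite Hermitian kernel bounded by $Ce^{-c|x-y|^b}$, possibly with i.i.d. marks. Expanding over permutations gives $\omega_k(s)\le C^kk!\,e^{-cs^b}$.

* Permanental processes satisfy (I$_{1,b}$), so Theorem 1 applies to general localizing scores on them.
* Determinantal processes satisfy (I$_{0,b}$), by Hadamard's inequality.
* For the Ginibre process and stabilizing scores with all moments, $D(H_n)\le C_\varepsilon n^\varepsilon\sigma_n^{-1/2}$. For volume-order variance this is $n^{-1/4+\varepsilon}$, whereas [3] gives at best $n^{-1/10}$.

**Theorem 2 (sharpness).** *In every dimension the following examples exist.*

* *(a) For each $p>2$: independently marked Poisson input with $\xi_x=U_x$, (M$_p$), $\sigma_n^2\asymp n^{2/p}$ and $\inf_nD(H_n)>0$.*
* *(b) For each $a>2$: input satisfying (I$_{a,b}$) for all $b$, and a bounded finite-range score, with $\sigma_n^2\asymp n^2$ and $D(H_n)\not\to0$.*

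*The remaining examples have scores $\pm1$ and $\sigma_n^2\asymp n$, and satisfy all hypotheses of [1, Theorem 5.2].*

* *(c) For each $b>0$: (I$_{0,b}$) holds, $\xi_x=U_x$, and $D(H_n)\ge c\,\sigma_n^{-b/(b+d)}/\sqrt{\log n}$ infinitely often.*
* *(d) For each $h>0$: (I$_{0,b}$) holds for all $b$, (L) holds with order $h$, and $D(H_n)\ge c\,\sigma_n^{-h/(h+d)}/\sqrt{\log n}$ infinitely often.*
* *(e) For each sequence $\eta_n\to0$: $D(H_n)\ge\eta_n$ infinitely often.*

Thus the first exponent in (2) is optimal in (iv), in (ii) when $a=0$, and in (iii) for finitely dependent input with $a=0$. The near-$n^{-1/2}$ rates of [4, 5, 6] do not extend to the setting of [1]. By (e), some control of $\varphi_k$ in $k$ is necessary in (iii). We do not claim optimality of the other values of $\beta$ or of the exponent $1/(p+1)$, and we leave $a=2$ open.

## 3. A Berry–Esseen theorem from finitely many moments

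**Theorem 3.** *For $\varepsilon\in(0,1)$ and an integer $\Delta\ge1$ there are an even integer $q$ and constants $T,C$ with the following property.*

*Let $N\ge2$ and $K\ge1$ be integers, and let $G$ be a graph with at most $N$ vertices and maximal degree at most $\Delta$. Let $(Y_j)_{j\in G}$ be centred real variables with all moments finite and $\|Y_j\|_q\le1$. Suppose that*
$$|\operatorname{Cov}(U,V)|\le N^{-TK}\tag{3}$$
*whenever $U,V$ are monomials in the $Y_j$ with $\deg U+\deg V\le2qK$ whose supports are disjoint and not joined by an edge. If $S=\sum_j Y_j$ has variance $\sigma^2>0$, then*
$$D(S)\le C\big(N^\varepsilon/\sigma+K^{-1/2}\big).$$

The usual dependency-graph bounds [8] contain a term $N/\sigma^3$, which is absent here. The use of zero-freeness and the ridge inequality comes from quantitative Marcinkiewicz theory [7, 9, 10]. The use of polynomial approximation under limited independence follows [11]. The difficulty in our setting is that (3) gives no control of the moment generating function, so we work with a polynomial substitute.

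**Lemma 4.** *Let $P(u)=\sum_{k=2}^La_ku^k$ have real coefficients and satisfy $\operatorname{Re}P(u)\le P(\operatorname{Re}u)+1$ for $|u|\le1$. Then $\sum_k|a_k|\le C_L(1+|a_2|)$.*

*Proof.* Otherwise, normalize a sequence of counterexamples and pass to a limit. This gives $P\ne0$ with $a_2=0$ and $\operatorname{Re}P(u)\le P(\operatorname{Re}u)$ on the disc. Let $a_ku^k$, $k\ge3$, be its lowest nonzero term. Letting $u\to0$ along a ray gives $a_k\cos k\theta\le a_k\cos^k\theta$ for all $\theta$. This fails at $\theta=2\pi/k$ if $a_k>0$, and at $\theta=\pi/k$ if $a_k<0$. ∎

*Proof of Theorem 3.* Take $L=\lceil10/\varepsilon\rceil$, $q=4L(\Delta+1)$ and $T=L^2+10$. Put
$$\eta=N^{-TK},\qquad \delta=N^{-4}+e^{-K/2}.$$
Constants depend only on $\varepsilon$ and $\Delta$. Since $\sigma\le N$, we may assume that $N$ and $K$ exceed any given constant.

**Step 1: moments.** Call a monomial *admissible* if it involves at most $2K$ variables, each with exponent at most $2L$. Colour $G$ properly with $\Delta+1$ colours, and factor an admissible monomial by colour as $U=\prod_cU_c$. Removing one variable at a time with (3) gives
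$$\mathbb EU_c^{2(\Delta+1)}\le1+2K\eta\le2.$$
By Hölder's inequality, $\mathbb E|U|\le2$. If $U=\prod_iU_i$ is the factorization over the connected components of its support, repeated use of (3) therefore gives
$$\Big|\mathbb EU-\prod_i\mathbb EU_i\Big|\le4^K\eta.\tag{4}$$

**Step 2: a zero-free polynomial.** Let $e_L(y)=\sum_{k\le L}y^k/k!$, and define
$$\Pi(z)=\prod_je_L(zY_j),\qquad g_j=e_L(zY_j)e_L(z'Y_j)-1,$$
$$Z(z,z')=\mathbb E\,\Pi(z)\Pi(z')=\sum_{I\subset G}\mathbb E\prod_{j\in I}g_j .$$
For connected $\Gamma\subset G$, put $w_\Gamma=\mathbb E\prod_{j\in\Gamma}g_j$ if $|\Gamma|\le2K$, and $w_\Gamma=0$ otherwise. Step 1 gives $|w_\Gamma|\le2(e^{|z|+|z'|}-1)^{|\Gamma|}$. Define
$$\Xi_A=\sum_{I\subset A}\ \prod_{\Gamma\text{ a component of }I}w_\Gamma,\qquad \Xi=\Xi_G .$$

At most $\Delta^{2k}$ connected sets of size $k$ contain a given vertex. Hence there is $r_*=r_*(\Delta)>0$ such that
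$$\sum_{\Gamma\ni j}|w_\Gamma|\,2^{(\Delta+1)|\Gamma|}\le\tfrac12\qquad\text{for }|z|,|z'|\le r_*.$$
We use the standard induction for polymer models [12]. If $j\in A$ and $\bar\Gamma$ denotes $\Gamma$ together with its neighbours, then
$$\Xi_A=\Xi_{A\setminus j}+\sum_{j\in\Gamma\subset A}w_\Gamma\,\Xi_{A\setminus\bar\Gamma}.$$
Induction on $|A|$ gives $\Xi_A\neq0$ and $|\Xi_A/\Xi_{A\setminus j}-1|\le\frac12$. Indeed, the inductive hypothesis bounds $|\Xi_{A\setminus\bar\Gamma}/\Xi_{A\setminus j}|$ by $2^{(\Delta+1)|\Gamma|}$. So $\log\Xi$ is analytic on this polydisc, and $|\log\Xi|\le N$ there.

Let $Z_{kl}$ and $\Xi_{kl}$ be the coefficients of $z^kz'^l$. For $k+l\le2K$ only sets with $|I|\le2K$ contribute to them. The monomials that occur are admissible, and their coefficients sum to at most $N^{k+l}$. By (4),
$$|Z_{kl}-\Xi_{kl}|\le N^{2K}4^K\eta\le N^{-(L^2+6)K}\qquad(k+l\le2K).\tag{5}$$

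Let $\kappa_k$ be the cumulants of $S$, and put
$$\psi(z)=\sum_{k=2}^L\frac{\kappa_kz^k}{k!},\qquad\Psi(r)=\sum_{k=2}^L\frac{|\kappa_k|r^k}{k!}.$$
For $k+l\le L$ we have $Z_{kl}=\mathbb ES^{k+l}/(k!\,l!)$, and so $|Z_{kl}|\le N^L$. Hence $\log Z$ agrees with $\psi(z+z')$ through degree $L$.

Through that degree, the coefficients of the logarithm are fixed polynomials of degree at most $L$ in the original coefficients. By (5), those of $\log\Xi$ and $\log Z$ differ by $O(N^{-6})$. For $|z|,|z'|\le N^{-\varepsilon}$, Cauchy's estimate bounds the higher-degree part of $\log\Xi$ by $CN^{1-\varepsilon L}$. Therefore
$$\log\Xi(z,z')=\psi(z+z')+O(N^{-4})\qquad(|z|,|z'|\le N^{-\varepsilon}).\tag{6}$$

**Step 3: the variance controls the cumulants.** Let $\Pi_K$ be the Taylor polynomial of $\Pi$ of degree $K$. Suppose that $0<r\le N^{-\varepsilon}$ and $\Psi(2r)\le K/10$. By (6),
$$\tfrac12e^{-K/10}\le|\Xi|\le2e^{K/10}$$
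on the polydisc of radius $r$. For $|z|,|z'|\le r/3$, Cauchy's estimate shows that the terms of $\Xi$ with $\max(k,l)>K$ sum to $O(e^{K/10}3^{-K})$. Together with (5) and (6), this gives
$$\mathbb E\,\Pi_K(z)\Pi_K(z')=e^{\psi(z+z')}(1+O(\delta))\qquad(|z|,|z'|\le r/3).\tag{7}$$

Since $|\mathbb E\,\Pi_K(z)^2|\le\mathbb E\,\Pi_K(z)\Pi_K(\bar z)$, we obtain $\operatorname{Re}\psi(2z)\le\psi(2\operatorname{Re}z)+1$ for $|z|\le r/3$. Lemma 4, applied to $u\mapsto\psi(2ru/3)$, yields
$$\Psi(2r)\le3^L\Psi(2r/3)\le C_1(1+\sigma^2r^2).\tag{8}$$

Assume $K\ge40C_1$, and set
$$R=\min\Big\{N^{-\varepsilon},\ \sigma^{-1}\sqrt{K/(40C_1)}\Big\}.$$
For $r\le R$, we have shown that $\Psi(2r)\le K/10$ implies $\Psi(2r)\le K/20$. As $\Psi$ is continuous and $\Psi(0)=0$, both (7) and (8) hold at $r=R$.

It remains to prove $D(S)\le C/(\sigma R)$, so assume $\sigma R\ge1$. By (8), for a small constant $c\le1/3$,
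$$|\psi(it/\sigma)+t^2/2|\le\frac{2C_1|t|^3}{\sigma R}\le\frac{t^2}4\qquad(|t|\le c\sigma R).\tag{9}$$

**Step 4: the characteristic function.** Let $0<|t|\le c\sigma R$ and $\theta=t/\sigma$. Let $E$ be the event that $\max_j|Y_j|\le N^{\varepsilon/2}$ and $3|\theta S|\le K/10$. By Markov's inequality,
$$\mathbb P(E^c)\le N^{-8}+900\,t^2/K^2.$$
On $E$, Taylor's formula gives $\Pi(z)=e^{zS}(1+O(N^{-4}))$ for $|z|\le3|\theta|$. Cauchy's estimate on this disc then gives $\Pi_K(i\theta)=e^{i\theta S}+O(\delta)$ on $E$.

By (7) with $z'=-z=-i\theta$, we have $\mathbb E|\Pi_K(i\theta)|^2\le2$. Cauchy–Schwarz on $E^c$ therefore yields
$$|\mathbb Ee^{i\theta S}-\mathbb E\,\Pi_K(i\theta)|\le C(\delta+|t|/K).$$
Combine this with (7) for $z'=0$ and with (9). Also use the trivial bound $|\mathbb Ee^{itS/\sigma}-e^{-t^2/2}|\le t^2$ and $\min(t^2,\delta)\le|t|\sqrt\delta$. The result is
$$\frac{|\mathbb Ee^{itS/\sigma}-e^{-t^2/2}|}{|t|}\le C\Big(\frac{t^2e^{-t^2/4}}{\sigma R}+\frac1K+\sqrt\delta\Big).$$
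Esseen's smoothing inequality gives
$$D(S)\le \frac C{\sigma R}+C\sigma R\,\big(K^{-1}+\sqrt\delta\big).$$
Since $(\sigma R)^2\le C\min(K,N^2)$ and $\sqrt\delta\le N^{-2}+4/K$, the right side is $O(1/(\sigma R))$. ∎

## 4. From cell moments to normal approximation

A *cell* is a cube $z+[0,1)^d$ with $z\in\mathbb Z^d$. In Sections 4 and 5 we use only cells that meet $W_n$; there are at most $3^dn$ of them.

For real marks $\zeta_x$ on $\mathcal P_n$, a BL function $g$ on $\mathbb R$ and a cell $Q$, put
$$X_Q=\sum_{x\in\mathcal P_n\cap Q}f_n(x)g(\zeta_x).$$
Let $\chi_n(k,s)$ be the supremum of $|\operatorname{Cov}(\prod_iX_{Q_i},\prod_jX_{Q'_j})|$. It is taken over all $g$ and all pairs of lists of cells, with repetitions allowed, that have total length at most $k$ and are at distance at least $s$. For $\beta\ge0$ consider the following condition on $\zeta$.

**(C$_\beta$)** For all $\varepsilon,T>0$ and all large $n$, we have $\chi_n(k,s)\le n^{-Tk}$ whenever $s\ge n^\varepsilon$ and $k\le\max\{T,s^\beta n^{-\varepsilon}\}$.

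**Proposition 5.** *Assume (M$_p$) with $p>2$. Suppose that $\zeta$ satisfies (C$_\beta$) and that*
$$\mathbb E\sum_{x\in\mathcal P_n}1\wedge|\xi_x-\zeta_x|=O(n^{-T})\quad\text{for every }T.$$
*If $\beta>0$, then (2) holds. If $\beta=0$ and $\sigma_n^2\ge cn^\nu$ with $\nu>2/p$, then $D(H_n)\to0$.*

*Proof.* Write $H=H_n$ and $\sigma=\sigma_n$. The notation $A\lesssim A'$ means $A\le C_\varepsilon n^\varepsilon A'$ for every $\varepsilon>0$. We may assume that $n$ is large and $\sigma^p\ge n$.

For marks $y$ put $[y]_u^u=\sup_Q\mathbb E\sum_{x\in\mathcal P_n\cap Q}|y_x|^u$, and let $[y]_\infty$ be their uniform bound. Let $c_M$ denote clipping to $[-M,M]$. By (M$_p$), $[\xi]_p\le C$, and hence
$$[\xi-c_M\xi]_u\le CM^{1-p/u}\qquad(1\le u\le p).\tag{10}$$

If $A$ is a union of $|A|$ cells, Minkowski's inequality gives $\|\mathcal P(A)\|_k\le C_k|A|$. Let $j\ge2$ and $u>2$. Sums below run over $x\in\mathcal P_n\cap A$. We have
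$$\Big(\sum|y_x|\Big)^j\le[y]_\infty^{j-2}\,\mathcal P(A)^{j-1}\sum y_x^2 .$$
Hölder's inequality for the measure $\mathbb E\sum_x$, with exponent $u/2$ on $y_x^2$, gives
$$\mathbb E\Big(\sum|y_x|\Big)^j\le C_{j,u}|A|^j\,[y]_\infty^{j-2}[y]_u^2.\tag{11}$$
The factor $[y]_\infty^{j-2}$ is absent when $j=2$. In particular $1\le\sigma\le Cn$.

**Step 1: replacing the scores.** Let $B=n^{T_0}$, with $T_0$ so large that $[\xi-c_B\xi]_{(p+2)/2}=O(n^{-3})$. Since $|c_B\xi-c_B\zeta|\le2B(1\wedge|\xi-\zeta|)$, we also have $[c_B\xi-c_B\zeta]_p=O(n^{-3})$.

By (11), replacing $\xi$ by $c_B\zeta$ changes $H$ by $O(n^{-2})$ in $L^2$. So it changes $\sigma$ by $O(n^{-2})$ and, by Chebyshev's inequality, $D(H)$ by $O(n^{-4/3})$. It preserves $[\xi]_p\le C$, and thus (10). We may therefore assume $\xi=c_B\zeta$.

Both $c_M\xi$ and $\xi-c_M\xi$ now have the form $y=Bg(\zeta)$ with $g$ BL. For such $y$, let $\bar X_A$ be $\sum_{x\in\mathcal P_n\cap A}f_n(x)y_x$ minus its mean. A product of at most $k$ such variables is a polynomial in the $X_Q$ whose coefficients have total absolute value at most $(CBn)^k$. As $T$ is arbitrary in (C$_\beta$), that condition also holds for products of the $\bar X_A$.

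**Step 2: a Rosenthal bound.** We claim that for fixed even $q$ and fixed $u>2$, uniformly in $A$ and $g$,
$$\|\bar X_A\|_q\lesssim|A|^{1/2}[y]_u+\mathbf 1_{q>2}[y]_\infty+n^{-2}.\tag{12}$$

Cut $A$ into at most $|A|$ pieces $A_i$ along a grid of side $\ell_0=\lceil n^\varepsilon\rceil$. Expand $\mathbb E(\sum_i\bar X_{A_i})^q$. In each term, link two factors if their grid cubes coincide or touch. By (C$_\beta$), we may factor each expectation over the resulting components with total error $O(n^{-2q})$. This uses that the number of terms and all moments involved are bounded by fixed powers of $n$.

Components with one factor have mean zero. For $j\ge2$ there are at most $C|A|$ connected $j$-tuples. By Hölder's inequality and (11), their total contribution is at most
$$C|A|\,\ell_0^{dj}\,[y]_\infty^{j-2}[y]_u^2\le C\ell_0^{dj}\big(|A|^{1/2}[y]_u+\mathbf 1_{q>2}[y]_\infty\big)^j .$$
Multiplying over components and summing over the partitions of the $q$ factors proves (12).

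**Step 3: truncation.** Put $\delta=(n/\sigma^p)^{1/(p+1)}\le1$ and $M=\delta\sigma$. Then $1\le M\le Cn$ and $nM^{-p}=\delta$. Let $H'$ be the statistic with scores $c_M\xi$, and let $\sigma'$ be its standard deviation. Markov's inequality and (10) give
$$\mathbb P(H\ne H')\le C\delta,\qquad|\mathbb EH-\mathbb EH'|\le CnM^{1-p}\le C\delta\sigma .$$
By (10) and (12), with $q=2$ and $u$ close to 2,
$$|\sigma-\sigma'|\lesssim(nM^{2-p})^{1/2}+n^{-2}\le2\delta\sigma .$$
If $|\sigma'/\sigma-1|>1/2$, then $1\lesssim\delta$, and so $D(H)\lesssim\delta$ trivially. Otherwise the three estimates give $D(H)\le D(H')+C_\varepsilon n^\varepsilon\delta$.

**Step 4: blocks.** Fix $\varepsilon\in(0,1)$, and take $q$ from Theorem 3 with $\Delta=3^d-1$. Group the cells into blocks $A_j$ along a grid of integer side $\ell\ge n^\varepsilon$. Join two blocks when their grid cubes touch. For $y=c_M\xi$, (12) gives
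$$\|\bar X_{A_j}\|_q\le\tau:=Cn^\varepsilon(\ell^{d/2}+M),\qquad\tau\ge1.$$
By (C$_\beta$), the variables $Y_j=\bar X_{A_j}/\tau$ satisfy (3) with $N=3^dn$ for large $n$, provided that $K$ is fixed or $2qK\le\ell^\beta n^{-\varepsilon}$. Hence
$$D(H')\le C\big[n^{2\varepsilon}(\ell^{d/2}/\sigma+\delta)+K^{-1/2}\big],$$
with $C$ independent of $K$.

If $\beta>0$, take
$$\ell=\lceil n^\varepsilon\sigma^{2/(\beta+d)}\rceil,\qquad K=\max\{1,\lfloor\ell^\beta n^{-\varepsilon}/(2q)\rfloor\}.$$
Since $\varepsilon$ is arbitrary, this proves (2).

If $\beta=0$ and $\nu>2/p$, both $1/\sigma$ and $\delta$ are bounded by negative powers of $n$. Take $\varepsilon$ small and $\ell=\lceil n^\varepsilon\rceil$. Let $n\to\infty$ and then $K\to\infty$. ∎

## 5. Proof of Theorem 1

The argument of [1] uses the factorial moment expansion, which may diverge for $a\ge1$. We replace it by approximate inclusion–exclusion with Chebyshev polynomials, an idea due to Linial and Nisan [13].

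We first record a moment bound. Suppose $\rho^{(k)}\le C^k(k!)^a$ with $a\ge1$, and let $A$ have volume at most $V$, where $V\ge1$. Express ordinary moments through factorial moments. The Stirling numbers satisfy $\sum_jS(k,j)\,j!\le k^k$, so $\mathbb E\,\mathcal P(A)^k\le(CV)^k(k!)^{a-1}k^k$. Hence
$$\|\mathcal P(A)+1\|_k\le C_2Vk^a.\tag{13}$$

**Lemma 6.** *Assume (I$_{a,b}$) with $a<2$, and let $0<\gamma<b/\lambda$. Let $s$ be large. Let $A,A'$ be bounded Borel sets of volume at most $s^\gamma$, at distance at least $s$. If $F$ and $G$ are functions of $\tilde{\mathcal P}\cap A$ and $\tilde{\mathcal P}\cap A'$ respectively, both bounded by 1, then*
$$|\operatorname{Cov}(F,G)|\le4e^{-s^\gamma}.$$

*Proof.* Put $V=s^\gamma$, $\mu=\tilde{\mathcal P}\cap A$ and $N=|\mu|$. We construct an approximation
$$\tilde F=\sum_{I\subset\mu,\ |I|\le CV^\lambda}u(I),\qquad|u(I)|\le3^{|I|},\qquad\|F-\tilde F\|_2\le e^{-V},\tag{14}$$
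with a deterministic measurable kernel $u$.

*Case $a<1$.* Möbius inversion gives $F(\mu)=\sum_{I\subset\mu}u(I)$ with $|u(I)|\le2^{|I|}$. Dropping the terms with $|I|>J$ costs at most $3^N\mathbf 1_{N>J}\le2^{-J}6^N$. Moreover,
$$\mathbb E\,36^N\le\sum_k(CV)^k(k!)^{a-1}\le\exp\big(C'V^{1/(1-a)}\big).$$
Taking $J$ to be a large multiple of $V^\lambda$ gives (14).

*Case $1\le a<2$.* Put
$$m=\lceil e^4C_2V\lceil V\rceil^a\rceil,\qquad J=\lceil V^\lambda\rceil,\qquad R=\lceil8C_2V(4J)^a\rceil .$$
By (13) and Markov's inequality, $\mathbb P(N>m)\le e^{-4V}$. With $T_J$ the Chebyshev polynomial of degree $J$, let
$$\pi(y)=T_J\Big(\frac{R+1-2y}{R-1}\Big)\Big/\,T_J\Big(\frac{R+1}{R-1}\Big).$$
The denominator equals $\cosh\big(J\log\frac{\sqrt R+1}{\sqrt R-1}\big)\ge\frac12e^{2J/\sqrt R}$. Also $|T_J|\le1$ on $[-1,1]$, and $|T_J(x)|\le|2x|^J$ outside this interval. Thus $\pi(0)=1$, $|\pi|\le1$ on $[0,R]$, and
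$$|\pi(y)|\le2e^{-2J/\sqrt R}\big(1+(8y/R)^J\big)\qquad(y\ge1).$$

Define
$$\tilde F=\sum_{I'\subset\mu,\ |I'|\le m}F(I')\,\pi(N-|I'|).$$
Newton's formula reads $\pi(y)=\sum_{i\le J}\binom yi\nabla^i\pi(0)$, where $\nabla$ is the forward difference. Here $|\nabla^i\pi(0)|\le2^i$, because $J\le R$. So $\tilde F$ has the form in (14), with order at most $J+m\le2J$ and kernel
$$u(I)=\sum_{I'\subset I,\ |I'|\le m}F(I')\,\nabla^{|I|-|I'|}\pi(0),\qquad|u(I)|\le3^{|I|}.$$

In the definition of $\tilde F$, the term $I'=\mu$ contributes $F\mathbf 1_{N\le m}$. There are at most $(N+1)^m$ other terms. By Hölder's inequality and (13),
$$\|F-\tilde F\|_2\le e^{-2V}+4e^{-2J/\sqrt R}\,\big(C_2V(4m)^a\big)^m .$$
Now $J/\sqrt R\asymp V^{\lambda(1-a/2)-1/2}=V^3$, whereas $m\log V=O(V^{1+a}\log V)=o(V^3)$. This proves (14).

Construct $\tilde G$ in the same way. Replacing $F,G$ by $\tilde F,\tilde G$ changes the covariance by at most $3e^{-V}$. Apply the Campbell formula, and then (1) with the locations held fixed. With $k=\lceil2CV^\lambda\rceil$,
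$$|\operatorname{Cov}(\tilde F,\tilde G)|\le\sum_{i,j\ge1}\frac{(3V)^{i+j}}{i!\,j!}\,\omega_k(s)\le e^{6V}(Ck)^{Ck}e^{-cs^b}.$$
Since $\gamma\lambda<b$, this is at most $e^{-V}$ for large $s$. ∎

*Proof of Theorem 1.* We verify the hypotheses of Proposition 5. Only distances $s\le Cn$ occur in $\chi_n$.

Condition (C$_0$) holds if $\sup_n\chi_n(k,s)$ decays faster than every power of $s$ for each $k$. For $\beta>0$, it suffices to prove that for every $\varepsilon>0$ and $0<\beta'<\beta$,
$$\chi_n(k,s)\le(Ck)^{Ck}e^{-cs^{\beta'}}\qquad(k\le s^{\beta'},\ s\ge n^\varepsilon,\ n\text{ large}).\tag{15}$$
Indeed, take $\beta'\ge\beta-\varepsilon/2$. In the range of (C$_\beta$) we then have $k\le Cn^{-c}s^{\beta'}$ and $\log k=O(\log n)$, so (15) implies (C$_\beta$).

We use the following expansion. Write a product of at most $k$ variables $X_Q$ as a sum over tuples of points, and sort the tuples by their pattern of coincidences. There are at most $k^k$ patterns. By the Campbell formula, each pattern contributes to the mean an integral of
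$$\mathbb E_{\mathbf x}\Big[\prod_ig(\zeta_{x_i})^{k_i}\Big]\rho(\mathbf x)$$
over a set of volume at most 1, against a deterministic weight bounded by 1. The function $\prod_ig(u_i)^{k_i}$ is $k$ times a BL function.

**Part (iv).** With $\zeta=\xi$, the expansion gives $\chi_n(k,s)\le k^{k+2}\omega_k(s)$. Both assertions follow.

For the other parts, let $F_r,G_r$ be the two products in the definition of $\chi_n(k,s)$, formed with the marks $\xi^{[r]}$. Each depends on the input in a set of volume at most $k(1+2r)^d$. By (13) with $a=2$ and Hölder's inequality, their $L^4$ norms are at most $(Ck)^{Ck}$.

Davydov's inequality states that $|\operatorname{Cov}(F,G)|\le C\alpha^{1/2}\|F\|_4\|G\|_4$, where $\alpha$ is the strong mixing coefficient between the $\sigma$-fields of $F$ and $G$. Together with Lemma 6, it gives, for $0<\gamma<b/\lambda$ and large $s$,
$$|\operatorname{Cov}(F_r,G_r)|\le(Ck)^{Ck}e^{-cs^\gamma}\qquad\text{if }r\le s/4\text{ and }k(1+2r)^d\le(s/2)^\gamma.\tag{16}$$

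**Part (ii).** By a diagonal argument, choose $r_n=n^{o(1)}$ with $\varphi(r_n)=O(n^{-T})$ for all $T$. Put $\zeta=\xi^{[r_n]}$. Then $\mathbb E\sum_x1\wedge|\xi_x-\zeta_x|\le Cn\varphi(r_n)$, as required. Estimate (16) with $\beta'<\gamma<b/\lambda$ gives (15).

**Part (iii).** Take $\zeta=\xi$, and let $F,G$ be the corresponding products. By the expansion and (L), the means of $F$, $G$ and $FG$ differ from those of $F_r$, $G_r$ and $F_rG_r$ by at most $(Ck)^{Ck}\varphi_k(r)$. Under the conditions in (16), therefore,
$$\chi_n(k,s)\le(Ck)^{Ck}\big(\varphi_k(r)+e^{-cs^\gamma}\big).\tag{17}$$
Take $r=s^{\beta'/h}$ and $\beta'(1+d/h)<\gamma<b/\lambda$. This gives (15).

**Part (i).** Under (S), the claim follows from (ii). Under (L), fix $k$ and use (17) with $r=s^c$ for a small $c>0$. This gives (C$_0$).

Under (L′), define $F_r$ by expanding $F$ over tuples and computing the scores in each term from the union of the balls around that tuple. Define $G_r$ likewise. These variables depend on the same regions as before and obey the same $L^4$ bounds, so (16) holds. By (L′), (17) holds when $s>r^{\alpha_k}$. Taking $r=s^c$ with $c=c(k)$ small again gives (C$_0$). ∎

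## 6. Proof of Theorem 2

Throughout, $f$ is the indicator of $[1/4,1/2)^d$. We use that $D(X)$ is at least half the mass of any atom of $X$.

**(a)** Take a unit-rate Poisson process. Independently for each point, let $U_x=(1+|x|)^{d/p}$ with probability $(1+|x|)^{-d}$, and $U_x=0$ otherwise. Then $\mathbb E_xU_x^p=1$ and $\sigma_n^2\asymp n^{2/p}$. However,
$$\mathbb P(H_n=0)=\exp\Big(-\int f_n(x)(1+|x|)^{-d}\,dx\Big)\ge c .$$

**(b)** We use Stieltjes's classical example. Let $\mu_\pm$ be the laws on $(0,\infty)$ with densities proportional to
$$e^{-t^{1/a}}\big(1\pm\sin(t^{1/a}\tan(\pi/a))\big).$$
For $a>2$ and integers $k\ge0$,
$$\int_0^\infty t^ke^{-t^{1/a}}\sin\big(t^{1/a}\tan\tfrac\pi a\big)\,dt=a\,\Gamma(a(k+1))\operatorname{Im}\big(1-i\tan\tfrac\pi a\big)^{-a(k+1)}=0 .$$
So both laws have $k$-th moment $\Gamma(a(k+1))/\Gamma(a)\le C^k(k!)^a$.

Choose the sign by one fair coin. Given the sign, let $\mathcal P$ be the Cox process whose intensity is constant on cells, with i.i.d. values of law $\mu_\pm$. Its correlation functions are products of the common moments. They are at most $C^k(k!)^a$ and factor exactly at distances above $\sqrt d$. So (I$_{a,b}$) holds for all $b$.

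The Laplace transforms of $\mu_+$ and $\mu_-$ differ. Hence, for some $j\ge1$, the probability that a cell contains exactly $j$ points depends on the sign. Let $\xi_x$ be the indicator that the cell of $x$ contains exactly $j$ points. Then $H_n/n$ converges in $L^2$ to a nonconstant two-valued variable, which proves (b).

**A construction for (c)–(e).** Let $\mathcal P$ have one independent uniform point in each cell. Its correlation functions are at most 1 and factor at distances above $\sqrt d$.

Choose integers $t_i\ge3$ with $t_i\to\infty$, and integers $\ell_i$ with $\ell_i^d\ge4d\log t_i$. Require that $L_i=t_i\ell_i$ satisfy $L_{i+1}\ge2L_i$. The boxes $\Lambda_i=[L_i,2L_i)^d$ are then disjoint. For $n_i=(4L_i)^d$, the function $f_{n_i}$ is the indicator of $\Lambda_i$.

We attach a sign $X_z$ to each cell, independently of $\mathcal P$. Different boxes are independent, and cells outside the boxes receive independent fair signs. Inside a box we impose a modular constraint, a familiar device in examples with limited independence.

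Fix a box and drop the index $i$. Divide it into $m=t^d$ cubic blocks of $v=\ell^d$ cells each. Put $q=\lfloor\sqrt{v/\log m}\rfloor\ge2$. By Fourier inversion, a Binomial$(v,\frac12)$ variable reduced modulo $q$ has total variation distance from the uniform law at most
$$\sum_{j=1}^{q-1}|\cos(\pi j/q)|^v\le2\sum_{j\ge1}e^{-\pi^2j^2v/(2q^2)}\le4m^{-4}.$$
So we can couple $v$ independent fair signs with a uniform phase $\Theta\in\mathbb Z_q$ such that the number of plus signs is congruent to $\Theta$, except with probability at most $4m^{-4}$.

Join blocks that share a face, and orient these edges. Give the edges independent uniform values in $\mathbb Z_q$. Let $\Theta_j$ be the outflow minus the inflow at block $j$. The graph is connected, so $(\Theta_j)$ is uniform on $\{\sum_j\Theta_j=0\}$. In particular, any $m-1$ of the phases are independent and uniform.

Given the phases, sample the blocks independently from the conditional law in the coupling. The construction has two properties.

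* **(P1)** On any set of cells of the box that misses a block, the signs are independent and fair.
* **(P2)** With probability at least $1-4m^{-3}$, the sum of the signs in the box lies in $-mv+2q\mathbb Z$.

By (P1), all signs are pairwise independent. If they are used as scores, then $\sigma_n^2=4^{-d}n$ for every $n$. At $n=n_i$ this equals $mv$. By (P2) and Chebyshev's inequality, $H_{n_i}$ lies with probability at least $1/2$ in a set of $O(\sqrt{mv}/q)$ values. Consequently
$$D(H_{n_i})\ge c\,(m_i\log m_i)^{-1/2}.\tag{18}$$

**(c)** Use the signs as the marks $U_x$. Take $t_i=\lceil\ell_i^{b/d}\rceil$, with $\ell_i$ large and rapidly increasing. Then $m_i\asymp\sigma_{n_i}^{2b/(b+d)}$, so (18) is the claimed bound.

To check mixing, take two groups with at most $k$ points in total, at distance $s>2\sqrt d\,k^{1/b}$. Suppose these points meet every block of some box. Then $\ell^b\le m\le k$, so points in equal or adjacent blocks are within $2\sqrt d\,\ell<s$. By connectedness, all the points in that box belong to the same group. In every other box, (P1) applies.

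The marks of the two groups are therefore independent, and the left side of (1) vanishes. That side is always at most 2, so (1) holds with
$$\omega_k(s)=2e^k\exp\big(-(s/(2\sqrt d))^b\big).$$
This gives (I$_{0,b}$), and also summable exponential mixing in the sense of [1].

**(d) and (e).** Give $\mathcal P$ i.i.d. uniform marks instead, so that $\omega_k(s)=0$ for $s>\sqrt d$. From each mark extract a fresh fair sign. From the mark in the corner cell of each block also extract, independently, the values of the block's outgoing edges and the randomness used to sample the block. Then $X_z$ is a function of the marks in its own block and the adjacent blocks.

Define the score of a point in cell $z$, in a configuration $\mu$, as follows. It is $X_z$ if the cell belongs to a block and $\mu$ has exactly one point in every cell of that block and of the adjacent blocks. Otherwise it is the point's fresh sign. Given the locations, the scores are again pairwise independent fair signs. So $\sigma_n^2=4^{-d}n$, and (18) still holds.

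Let $\xi^{[r]}_x$ be the score computed from $\tilde{\mathcal P}_n\cap B_r(x)$. Fix at most $k$ points and condition on all locations.

* In a box with $m_i>k$, property (P1) shows that their scores are independent fair signs, both before and after restriction.
* In a box with $2\sqrt d\,\ell_i\le r$, and outside the boxes, restriction changes nothing.

We may therefore take
$$\varphi_k(r)=2\cdot\mathbf 1\big\{r<2\sqrt d\,\ell_i\text{ for some }i\text{ with }m_i\le k\big\}.$$
This family is fast because $m_i\to\infty$.

For (d), choose $t_i=\lceil\ell_i^{h/d}\rceil$. Then $\varphi_k(r)\le2e^k\exp(-(r/(2\sqrt d))^h)$, and (18) is the claimed bound.

For (e), choose $t_i=i+2$. Then take $\ell_i$ so large that $\eta_{n_i}$ is smaller than the right side of (18). ∎
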